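\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\ct}{^\complement}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}

\title{\scshape Lopsided separations are nested:\\ a simpler proof of the tangle-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any two tangles of a finite graph or matroid, take the most unbalanced of the separations of minimum order that distinguish them. We show in a few lines that these separations are nested. This proves the tangle-tree theorem, with a canonical set of separations.

The same two lemmas give a proof without case distinctions of Carmesin's strengthening of that theorem.
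\end{abstract}

\section{Introduction}

The following theorem is due to Robertson and Seymour \cite{RS} for graphs and to Geelen, Gerards and Whittle \cite{GGW} for matroids.

\begin{thm}[rough version of Theorem~\ref{main}]\label{intro_main}
The maximal tangles of a finite graph or matroid can all be told apart, each pair by a separation of least possible order, within a single tree-decomposition.
\end{thm}

The task is to choose one such separation for each pair of tangles so that no two of the chosen ones cross. We show that a very simple rule does this.

\begin{thm}[rough version of Theorem~\ref{lopsided}]
It suffices to choose, for each pair, a separation of least possible order that has a side with as few elements as possible.
\end{thm}

Carmesin \cite{C} proved more than Theorem~\ref{intro_main}: every nested set of separations that each distinguish two tangles with least possible order extends to such a tree-decomposition. We simplify the proof of this as well (Theorem~\ref{strong}).

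The original proofs make the orders of all separations distinct by means of a `tie-breaker'; a recent proof by von Bergen and Diestel \cite{BD} also uses an injective order function. The short proofs that avoid this uncross separations and argue by cases. Carmesin \cite{C} has two cases, according to which of two crossing separations has the larger order. Elbracht, Kneip and Teegen \cite{EKT} combine the inductive proof of their splinter lemma with a similar analysis of corners. Carmesin and Kurkofka \cite{CK} give a canonical one-step construction, for which they need a submodular inequality for crossing numbers and a case analysis on the number of corners of low order. Our proof of Theorem~\ref{lopsided} uses no induction, no uncrossing, no crossing numbers and no cases.

Our tools are old. The idea of looking at a corner of least order (Lemma~\ref{corner}) comes from the argument in \cite{RS} that robust separations do not cross, and this is the closest earlier proof. Lemma~\ref{split} is the property of tangles behind robustness in \cite{RS,GGW} and behind the entanglements of \cite{CK}. The product $|A||B|$ is a standard potential in combinatorial optimisation \cite{S}, and minimising the number of crossings in the proof of Theorem~\ref{strong} is the strategy of \cite{C}. What we add is that the least corner remains useful in the presence of ties. Thus the product $|A||B|$ can replace the tie-breaker, which makes the construction explicit and canonical, and Theorem~\ref{strong} needs no perturbation at all.

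\section{Notation}

We work in the setting of \cite{C}. Let $E$ be a finite set. An \emph{order function} is a map $f$ from the subsets of $E$ to the integers with
\[
f(X)=f(X\ct)\quad\text{and}\quad f(X)+f(Y)\geq f(X\cap Y)+f(X\cup Y)
\]
for all $X,Y\se E$. We fix one and call $f(X)$ the \emph{order} of $X$. For a matroid, $f$ is the connectivity function. For a graph with edge set $E$, the number $f(X)$ counts the vertices incident with both $X$ and $X\ct$.

A \emph{separation} is a pair $(A,B)$ with $A\se E$ and $B=A\ct$. Its \emph{sides} are $A$ and $B$, and its \emph{order} is $f(A)$. Nothing below depends on which side is written first. The \emph{corners} of two separations $(A,B)$ and $(C,D)$ are the four sets $A\cap C$, $A\cap D$, $B\cap C$ and $B\cap D$. The two separations are \emph{nested} if a side of one is included in a side of the other, that is, if some corner is empty. Otherwise they \emph{cross}. A set of separations is \emph{nested} if no two of its members cross. Since $B\cap C=(A\cup D)\ct$, for symmetric $f$ the submodular inequality for $A$ and $D$ is equivalent to
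\begin{equation}\label{submod}
f(A)+f(C)\geq f(A\cap D)+f(B\cap C).
\end{equation}

A \emph{tangle} of order $k+1$ declares exactly one side of every separation of order at most $k$ to be \emph{small}, in such a way that $E$ is not the union of three or fewer small sets.\footnote{One usually also requires that complements of singletons are not small. Our proofs are valid with or without this requirement.} It is \emph{maximal} if it extends to no tangle of higher order. A separation \emph{distinguishes} two tangles if one of its sides is small in the first and the other is small in the second. It does so \emph{efficiently} if no separation of lower order distinguishes them. We call a separation \emph{efficient} if it distinguishes some two tangles efficiently. Distinct maximal tangles are always \emph{distinguishable} by some separation, as otherwise one would extend the other.

A \emph{tree-decomposition} is a tree $T$ together with a partition of $E$ into possibly empty parts $P_t$, one for each node $t$. Each edge $e$ of $T$ \emph{displays} the separation whose sides are the unions of the parts in the two components of $T-e$.

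\begin{thm}[\cite{RS,GGW}]\label{main}
For every order function on a finite set there is a tree-decomposition that displays, for any two distinct maximal tangles, a separation distinguishing them efficiently.
\end{thm}

As usual, it is enough to find a nested set of separations. We include the standard argument.

\begin{lem}\label{tree}
For every nested set $N$ of efficient separations there is a tree-decomposition whose edges display precisely the separations in $N$.
\end{lem}

\begin{proof}
Since $E$ is never small, all sides of separations in $N$ are nonempty. We may assume that $N\neq\emptyset$, and fix $r\in E$. As nodes we take $E$ and all sides that avoid $r$. Any two nodes are disjoint or comparable, because the corner containing $r$ is not the empty one. So each node $X\neq E$ has a smallest proper superset among the nodes, which we make its parent. Put each element of $E$ into the part of the smallest node containing it. Then the edge from $X$ to its parent displays $(X,X\ct)$.
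\end{proof}

Call a separation $(A,B)$ \emph{lopsided} if there are two tangles that it distinguishes efficiently and, among all separations distinguishing these two efficiently, it minimises $|A||B|$. This is the same as minimising $\min\{|A|,|B|\}$. By definition, any two distinguishable tangles are distinguished efficiently by a lopsided separation. So, by Lemma~\ref{tree}, each of the next two theorems implies Theorem~\ref{main} on its own.

\begin{thm}\label{lopsided}
The set of all lopsided separations is nested.
\end{thm}

\begin{thm}[\cite{C}]\label{strong}
Let $N$ be maximal among the nested sets of efficient separations. Then for any two distinguishable tangles, in particular for any two distinct maximal ones, $N$ contains a separation that distinguishes them efficiently.
\end{thm}

\section{Proofs of Theorems~\ref{lopsided} and~\ref{strong}}

Both proofs rest on the following two lemmas, which hold for every order function.

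\begin{lem}\label{split}
Let $(A,B)$ distinguish two tangles, and let $A=X\cup Y$ with $f(X),f(Y)\leq f(A)$. Then $(X,X\ct)$ or $(Y,Y\ct)$ distinguishes them too.
\end{lem}

\begin{proof}
Both tangles pick small sides of these two separations. In the tangle in which $A$ is small, $X$ and $Y$ are small, since $A\cup X\ct=A\cup Y\ct=E$. In the other tangle they are not both small, since $B\cup X\cup Y=E$.
\end{proof}

\begin{lem}\label{corner}
Let $(A,B)$ and $(C,D)$ be efficient separations, with their sides named so that $A\cap C$ is a corner of least order. Then $f(A\cap D)=f(A)$ and $f(B\cap C)=f(C)$.
\end{lem}

\begin{proof}
By Lemma~\ref{split} and efficiency, $A\cap C$ and $A\cap D$ cannot both have lower order than $A$. Hence $f(A\cap D)\geq f(A)$. In the same way $f(B\cap C)\geq f(C)$. By \eqref{submod}, equality holds in both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lopsided}]
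We may assume that $n=|E|\geq 1$. Put
\[
g(X)=n^2f(X)+|X||X\ct|.
\]
If the corners $A\cap C$, $A\cap D$, $B\cap C$, $B\cap D$ of two separations have sizes $a,b,c,d$, then
\[
(a+b)(c+d)+(a+c)(b+d)=b(a+c+d)+c(a+b+d)+2ad.
\]
Adding this to $n^2$ times \eqref{submod} gives
\begin{equation}\label{strict}
g(A)+g(C)\geq g(A\cap D)+g(B\cap C)+2|A\cap C||B\cap D|.
\end{equation}
In particular, the symmetric function $g$ is an order function. Since $0\leq|X||X\ct|<n^2$, we have $f(X)\leq k$ if and only if $g(X)<(k+1)n^2$. So every tangle for $f$ is a tangle for $g$. Moreover, minimising $g$ means minimising first $f$ and then $|X||X\ct|$, so lopsided separations are efficient for $g$.

Now let $(A,B)$ and $(C,D)$ be lopsided, and apply Lemma~\ref{corner} with $g$ in place of $f$. With the sides suitably named, $g(A\cap D)=g(A)$ and $g(B\cap C)=g(C)$. By \eqref{strict}, one of the corners $A\cap C$ and $B\cap D$ is empty.
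\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Among the separations that distinguish the two given tangles efficiently, let $(A,B)$ cross the fewest members of $N$. If it crosses none, then it lies in $N$ by maximality. So suppose that it crosses $(C,D)\in N$, and name the sides as in Lemma~\ref{corner}. Then
\[
f(A\cap C)\leq f(A\cap D)=f(A).
\]
By Lemma~\ref{split}, one of these two corners, $Z$ say, gives a separation $(Z,Z\ct)$ that distinguishes our tangles, necessarily efficiently.

This separation is nested with $(C,D)$. It is also nested with every $(X,Y)\in N$ that is nested with $(A,B)$. Indeed, as $N$ is nested we may assume that $X$ is included in $C$ or in $D$. Then $Y$ includes $D$ or $C$, and so meets both $A$ and $B$. Hence it is $X$ that is included in $A$ or in $B$. Thus $X$ lies in a single corner, and so $X\se Z$ or $X\se Z\ct$.

Therefore $(Z,Z\ct)$ crosses fewer members of $N$ than $(A,B)$ does, a contradiction.
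\end{proof}

\section{Concluding remarks}

\begin{rem}
No choices enter the definition of a lopsided separation. So the nested set of Theorem~\ref{lopsided} is \emph{canonical}: it is invariant under all permutations of $E$ that preserve $f$. Canonical sets were known to exist \cite{DHL,EKT,CK}, but they were obtained by a recursion or by counting crossings with the separations for all other pairs. Here the separations for a pair of tangles are determined by that pair alone.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{strong} shows how to extend a nested set $N$ of efficient separations. Start with any separation that distinguishes the next pair of tangles efficiently. While it crosses a member of $N$, replace it by the separation $(Z,Z\ct)$ from the proof. After at most $|N|$ replacements it can be added to $N$.
\end{rem}

\begin{rem}
The results of \cite{BD,DHL,EKT,CK} also cover abstract separations that are not bipartitions of a set. We make no claim about those, since \eqref{strict} counts elements of $E$.
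\end{rem}

\end{document}
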